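\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\CT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{{\rm loc}}
\newcommand{\bfi}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[Schr\"odinger Maps from Parallel Transport]{Schr\"odinger Maps from their Frame Systems by Parallel Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Nahmod, Shatah, Vega and Zeng that rough solutions of the gauge invariant Schr\"odinger system come from Schr\"odinger maps into $\Sp^2$. It rests on the formula for the derivative of parallel transport along a segment, and it is the same in every dimension. For $d\ge2$ it also shows that the solution need not be a limit of smooth solutions. We add a short proof of their theorem on global weak solutions into $\HH^2$.
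\end{abstract}
\maketitle

\section{Introduction}

A Schr\"odinger map into the sphere is a function $u:\RR\times\RR^d\to\Sp^2\subset\RR^3$ that solves
\begin{equation}\tag{SM}
\p_tu=u\times\Delta u=\p_k(u\times\p_ku).
\end{equation}
The components $q$ of $\nabla u$ in a suitable moving frame obey a semilinear equation in which $u$ no longer appears. For $d=1$ this is the cubic Schr\"odinger equation found by Hasimoto \cite{Ha}. In general it is the gauge invariant system (GNLS) of Chang, Shatah and Uhlenbeck \cite{CSU}. To make use of that system one has to be able to return from $q$ to $u$. For smooth solutions in one dimension see \cite{ZT,TU}.

Nahmod, Shatah, Vega and Zeng treated rough solutions. Their main result \cite[Theorems 3.1 and 3.2]{NSVZ} recovers the map and its frame, uniquely up to a rotation, from any $q$ that lies in a suitable space, critical when $d\ge2$, and is a limit of smooth solutions. They first integrate the smooth solutions one variable at a time, checking each stage by a comparison system of ODEs. They then take a limit of the resulting maps, and prove uniqueness in space and in time separately. The limit is asserted without details. For $d\ge2$ it is not routine: the approximations converge only in $C(L^2)$, which gives no evident $L^1$ bound on the nonlinear coefficients in the time equation of the frame.

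Our proof constructs no approximating maps. The frame is a matrix $R$ with $\p_\alpha R=R\,\Om_\alpha$, where $\Om$ is given by $q$. Instead of $R$ we look for $R(t,x)^{-1}R(t,y)$, which has to be the parallel transport along the segment from $x$ to $y$. Transport makes sense whether or not the connection is flat. We can therefore simply mollify $\Om$, and one formula shows that the error is a line integral of the curvature, which tends to zero. A linear ODE for a $3\times3$ matrix then gives $R$. There is no induction on the dimension, no compactness argument for maps, and no change of gauge. Uniqueness takes one line. For $d\ge2$ the theorem is obtained for every distributional solution in the class of \cite{NSVZ} that satisfies the compatibility conditions.

The closest earlier result of which we know is the nonlinear Poincar\'e lemma of Auckly and Kapitanski \cite[Lemma 3]{AK}, who integrate flat $L^2$ connections by mollifying and slicing; see also \cite{Ma,Li}. It does not cover our problem, because $\Om_0$ contains a derivative of $q$, and we do not use it. The formula for the derivative of transport is classical. The idea of averaging transport along segments over the base point appears in the work of Tao and Tian \cite{TT}.

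Section \ref{frame} sets up the frame system and integrates it. Section \ref{sphere} deduces the theorems for the sphere. Section \ref{hyperbolic} concerns $\HH^2$, where the lattice scheme of Sulem, Sulem and Bardos \cite{SSB} replaces the parabolic regularity theory of \cite{NSVZ}. Section \ref{epilogue} comments on the scope of the method.

Repeated indices are summed. Roman indices run from $1$ to $d$ and Greek ones from $0$ to $d$, with $\p_0=\p_t$. The symbols $\nabla$, $q$, $a$, $|\Om|$ and $|F|$ refer to spatial components only. We write $\la z,w\ra=\operatorname{Re}(z\bar w)$. Results of \cite{NSVZ} are numbered as in the arXiv version.

\section{Frame System and Parallel Transport}\label{frame}

\subsection*{\bfi{GNLS as a flat connection}}
Let $e$ be a unit vector tangent to $\Sp^2$ at $u$. Put $f=u\times e$, and $w\cdot e=w_1e+w_2f$ for $w=w_1+iw_2$. The coordinates $q_\alpha\in\mathbb C$ and $a_\alpha\in\RR$ of $(u,e)$ are defined by
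\begin{equation}\label{coor}
\p_\alpha u=q_\alpha\cdot e,\qquad \p_\alpha e+q_{\alpha1}u=a_\alpha f .
\end{equation}
By the Leibniz rule these imply $\p_\alpha f=-q_{\alpha2}u-a_\alpha e$. Thus for the matrix $R\in SO(3)$ with columns $u,e,f$, they are equivalent to
\begin{equation}\label{pf}
\p_\alpha R=R\,\Om_\alpha,\qquad
\Om_\alpha=\Om(q_\alpha,a_\alpha)=
\begin{pmatrix}0&-q_{\alpha1}&-q_{\alpha2}\\ q_{\alpha1}&0&-a_\alpha\\ q_{\alpha2}&a_\alpha&0\end{pmatrix}.
\end{equation}
Let $\cD_\alpha=\p_\alpha+ia_\alpha$. From now on $q_0$ always stands for
\[
q_0=i\cD_kq_k=i\p_kq_k-a_kq_k .
\]
With this choice \eqref{pf} implies (SM), since
\begin{equation}\label{sm}
\p_k(u\times\p_ku)=\p_k\big((iq_k)\cdot e\big)=(i\cD_kq_k)\cdot e-\la iq_k,q_k\ra u=\p_tu .
\end{equation}

The curvature $F_{\alpha\beta}=\p_\alpha\Om_\beta-\p_\beta\Om_\alpha+[\Om_\alpha,\Om_\beta]$ equals $\Om(\tau_{\alpha\beta},\kappa_{\alpha\beta})$, where
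\[
\tau_{\alpha\beta}=\cD_\alpha q_\beta-\cD_\beta q_\alpha,\qquad
\kappa_{\alpha\beta}=\p_\alpha a_\beta-\p_\beta a_\alpha-\la q_\alpha,iq_\beta\ra .
\]
Set $\Theta_{k\ell}=\la q_k,q_\ell\ra-\frac12\delta_{k\ell}|q|^2$ and
\[
S_\ell=\cD_tq_\ell-i\cD_k\cD_kq_\ell+\la q_\ell,iq_k\ra q_k,\qquad
Z_\ell=\p_ta_\ell-\p_\ell a_0-\p_k\Theta_{k\ell}.
\]
For arbitrary smooth $q_k$ and $a_\alpha$ we have $[\cD_\ell,\cD_k]=i(\p_\ell a_k-\p_ka_\ell)$ and $\p_k\Theta_{k\ell}=\la\cD_kq_k,q_\ell\ra+\la q_k,\tau_{k\ell}\ra$. Hence
\begin{equation}\label{curv}
\tau_{0\ell}=S_\ell-i\cD_k\tau_{\ell k}+\kappa_{\ell k}q_k,\qquad
\kappa_{0\ell}=Z_\ell+\la q_k,\tau_{k\ell}\ra .
\end{equation}

The Coulomb potentials are $a_1=0$ and $a_0=-\frac12|q|^2$ when $d=1$. When $d\ge2$ they are
\begin{equation}\label{pot}
a_\ell=\Delta^{-1}\p_k\la q_k,iq_\ell\ra,\qquad a_0=-\Delta^{-1}\p_k\p_\ell\Theta_{k\ell}.
\end{equation}
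They satisfy $\p_ka_k=0$, so the equation $S_\ell=0$ reads\footnote{This is (2.8) in \cite{NSVZ}. Its restatement as (3.7) there has a misprinted factor $i$ in the cubic term.}
\begin{equation}\tag{GNLS}
\p_tq_\ell=i\Delta q_\ell-2\p_k(a_kq_\ell)-i(a_0+|a|^2)q_\ell-\la q_\ell,iq_k\ra q_k .
\end{equation}
The compatibility conditions are
\begin{equation}\label{compat}
\tau_{k\ell}=0,\qquad\kappa_{k\ell}=0,\qquad Z_\ell=0 .
\end{equation}
They are automatic for $d=1$. By \eqref{curv}, a smooth solution of (GNLS) and \eqref{compat} has $F_{\alpha\beta}=0$.

\subsection*{\bfi{Weak formulation}}
For rough $q$ the coefficient $\Om_0$ is a distribution, so the product $R\,\Om_0$ needs a definition. Let $I$ be an interval. All spaces and limits in the rest of this section are local, that is, taken on compact subsets of $I\times\RR^m$.

Let $\CA$ consist of the bounded functions $w$ with $\nabla w\in L^2$. Convergence in $\CA$ means uniform boundedness together with $L^2$ convergence of $w$ and $\nabla w$. Let $\CB$ consist of the distributions $b=V+\p_kP_k$ with $V\in L^1$ and $P_k\in L^2$. Convergence in $\CB$ means convergence of suitable $V$ and $P_k$. We define
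\begin{equation}\label{prod}
wb=wV-(\p_kw)P_k+\p_k(wP_k).
\end{equation}
The following facts are standard; compare \cite{LM}.

\begin{proposition}\label{rules}
The product \eqref{prod} is well defined, sequentially continuous from $\CA\times\CB$ to $\CB$, and satisfies $(vw)b=v(wb)$. If $v,w\in\CA$ and $\p_tv,\p_tw\in\CB$, then $\p_t(vw)=v\p_tw+w\p_tv$ and $w\in C(I,L^2_\loc)$.
\end{proposition}

\begin{proof}
The right side of \eqref{prod} is continuous in $(w,V,P)$ by dominated convergence, and it is the usual product when $w$ is smooth. Mollification now shows that it depends only on $w$ and $b$, and gives both identities.

For the last claim let $w^\varepsilon$ be a mollification in $x$ alone, let $z=w^\varepsilon-w^\delta$, and let $\psi(x)\ge0$ be a cutoff. The function $\int\psi z^2dx$ and its derivative $2\la\p_tz,\psi z\ra$ tend to zero in $L^1_t$ as $\varepsilon,\delta\to0$. So the function tends to zero uniformly, and $w^\varepsilon$ is Cauchy in $C(I,L^2_\loc)$.
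\end{proof}

In particular, \eqref{sm} and the equivalence of \eqref{coor} with \eqref{pf} remain valid when $R\in\CA$, $\Om_k\in L^2$ and $\Om_0\in\CB$.

\subsection*{\bfi{Transport along segments}}
Let $\Om$ be a smooth matrix connection and let $\gamma(\lambda,s)$, $0\le s\le1$, be a smooth family of paths. Write $\Om_s$, $\Om_\lambda$ and $F_{\lambda s}$ for the components pulled back by $\gamma$. Parallel transport is the solution of $\p_sW=W\Om_s$, $W(0)=\mathrm{Id}$. Differentiation gives
\[
\p_s\big[(\p_\lambda W-W\Om_\lambda)W^{-1}\big]=WF_{\lambda s}W^{-1},
\]
and therefore
\begin{equation}\label{var}
\p_\lambda W(1)=W(1)\Om_\lambda(1)-\Om_\lambda(0)W(1)+\int_0^1WF_{\lambda s}W^{-1}\,ds\;W(1).
\end{equation}
To estimate the last term, let $Xg(x,y)$ denote the arclength integral of $|g|$ over the segment $[x,y]$.

\begin{proposition}\label{xray}
Let $B\subset\RR^d$ be a ball and let $r=\frac{2d}{d+1}$. Then
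\[
\|Xg\|_{L^1(B\times B)}\lesssim\|g\|_{L^1(B)},\qquad
\|Xg\|_{L^2(B\times B)}\lesssim\|g\|_{L^r(B)} .
\]
\end{proposition}

\begin{proof}
Both bounds are clear for $d=1$. Let $z_s=x+s(y-x)$. For the first bound, use $z_s$ as a variable in place of $y$ if $s\ge\frac12$, and in place of $x$ otherwise. For the second, the map $(x,y)\mapsto(z_s,z_{s'})$ has Jacobian $|s-s'|^d$, and $|s-s'|\gtrsim|z_s-z_{s'}|$. Integrating in $s$ and $s'$ gives
\[
\iint_{B\times B}(Xg)^2\lesssim\iint_{B\times B}\frac{|g(z)|\,|g(z')|}{|z-z'|^{d-1}}\,dz\,dz'\lesssim\|g\|_{L^r(B)}^2 .
\]
The last step is the Hardy--Littlewood--Sobolev inequality \cite{St}: convolution with $|x|^{1-d}$ maps $L^\rho$ to $L^{d\rho/(d-\rho)}$ for $1<\rho<d$.
\end{proof}

We can now integrate any limit of connections whose curvature tends to zero in a suitable sense.

\begin{proposition}\label{key}
Let $I$ be open. Let $\Om^n$ be smooth $\mathfrak{so}(3)$ connections, defined on any given compact subset of $I\times\RR^d$ for large $n$, with $\Om^n_k\to\Om_k$ in $L^2$ and $\Om^n_0\to\Om_0$ in $\CB$. Suppose that $F^n_{0\ell}=\p_kG^n_{k\ell}+H^n_\ell$ with $G^n,H^n$ smooth, and that
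\begin{equation}\label{small}
|F^n|+|G^n|\to0\ \text{ in }L^2_tL^r_x,\qquad |H^n|+|\Om^n||G^n|\to0\ \text{ in }L^1 .
\end{equation}
Then $\p_\alpha R=R\,\Om_\alpha$ has an $SO(3)$-valued solution $R\in\CA$. Every other such solution is $QR$ for a constant $Q\in SO(3)$.
\end{proposition}

\begin{proof}
For two solutions we have $\p_\alpha(\tilde RR^\top)=\tilde R(\Om_\alpha+\Om_\alpha^\top)R^\top=0$. This proves uniqueness.

\smallskip
\emph{1. The transport and its limit.} Let $U^n(t,x,y)\in SO(3)$ be the transport of $\Om^n$ along $[x,y]$ at time $t$. Differentiating $W^n(W^m)^\top$ along the segment gives $|U^n-U^m|\lesssim X|\Om^n-\Om^m|$. By Proposition \ref{xray}, $U^n$ converges in $L^1$ to an $SO(3)$-valued function $U$. We claim that
\begin{equation}\label{U}
\p_{y_k}U=U\Om_k(y),\qquad \p_{x_k}U=-\Om_k(x)U,\qquad \p_tU=U\Om_0(y)-\Om_0(x)U .
\end{equation}
By \eqref{var}, $U^n$ satisfies the first two equations, with coefficients $\Om^n$, up to errors $O(X|F^n|)$. These tend to zero in $L^2$. So those two equations hold, and $U^n\to U$ in $\CA$.

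Again by \eqref{var}, the error in the third equation is $\CT_\ell F^n_{0\ell}$, where
\[
\CT_\ell g=(y_\ell-x_\ell)\int_0^1U^n(x,z_s)\,g(z_s)\,U^n(z_s,y)\,ds,\qquad|\CT_\ell g|\lesssim Xg .
\]
The operator $\p_{x_k}+\p_{y_k}$ translates the whole segment. Applied to $\CT_\ell G^n_{k\ell}$, it produces $\CT_\ell\p_kG^n_{k\ell}$ and two terms containing the spatial derivatives of $U^n$ that we have just computed. Omitting $n$, we obtain
\[
\big|\CT_\ell F_{0\ell}-(\p_{x_k}+\p_{y_k})\CT_\ell G_{k\ell}\big|
\lesssim X\big(|H|+|\Om||G|\big)+\big(|\Om(x)|+|\Om(y)|+X|F|\big)X|G| .
\]
By \eqref{small} and Proposition \ref{xray}, the right side tends to zero in $L^1$ and $\CT_\ell G_{k\ell}$ tends to zero in $L^2$. Thus the error tends to zero in $\CB$. Proposition \ref{rules} now gives the third equation, and also $U\in C(I,L^2_\loc)$.

\smallskip
\emph{2. Removing the base point.} For $\varphi\in C_c^\infty(\RR^d)$ let $M(t,y)=\int\varphi(x)U(t,x,y)\,dx$. Write $\Om_0=V+\p_kP_k$. By \eqref{U} and \eqref{prod},
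\[
\p_kM=M\Om_k,\qquad\p_tM=M\Om_0-N,
\]
where
\[
N(t,y)=\int\big(\varphi V+\varphi P_k\Om_k-\p_k\varphi\,P_k\big)(t,x)\,U(t,x,y)\,dx .
\]
The factor in parentheses is integrable. Hence $N\in L^1_tL^\infty_y$, and $\p_kN=N\Om_k$ for almost every $t$. Since $\Om_k$ is skew, $MM^\top$ and $NM^\top$ depend on $t$ alone. The first is continuous and the second is integrable.

Fix $t_0\in I$. The mollifications of $U(t_0)$ in $x$ converge to $U(t_0)$, whose determinant is $1$. So we can take for $\varphi$ a translated mollifier such that $\det M(t_0,\cdot)$ is not zero almost everywhere. Then $MM^\top$ is invertible for $t$ near $t_0$, and $NM^{-1}=NM^\top(MM^\top)^{-1}$ is an integrable function of $t$ alone. Solve the linear ODE
\[
g'=g\,NM^{-1},\qquad g(t_0)=\big(MM^\top(t_0)\big)^{-1/2}.
\]
The matrix $R=gM$ lies in $\CA$ and satisfies $\p_\alpha R=R\,\Om_\alpha$. Hence $RR^\top$ is constant, and equals $\mathrm{Id}$. The function $\det R=\pm1$ lies in $\CA\cap C_t(L^2_\loc)$, so it is constant too. Replacing $R$ by $-R$ if necessary, we have an $SO(3)$-valued solution near $t_0$.

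On overlapping intervals these solutions differ by constant rotations. After successive adjustments they therefore fit together on $I$.
\end{proof}

\section{Maps into $\Sp^2$}\label{sphere}

\subsection*{\bfi{Dimension one}}
Here (GNLS) is the cubic equation $\p_tq=i(\p_x^2q+\frac12|q|^2q)$.

\begin{theorem}\label{one}
Let $I=(-T,T)$, and let $q\in L^2(I,L^2_\loc(\RR))$ be the limit in $L^2_\loc(I\times\RR)$ of smooth solutions $q^n$ of the cubic equation. Then there are a weak solution $u$ of {\rm(SM)} and a frame $\{e,u\times e\}$ satisfying \eqref{coor}, with
\[
u,e\in L^2(I,H^1_\loc)\cap C(I,L^2_\loc).
\]
The pair $(u,e)$ is unique in this class up to a rotation of the sphere.
\end{theorem}

\subsection*{Remark}
Theorem 3.1 of \cite{NSVZ} assumes in addition that $|q^n|^2\to|q|^2$ in $L^2_tH^{-1}$. We do not need this.

\begin{proof}
The connections of the $q^n$ are flat. Since $|q^n|^2\to|q|^2$ in $L^1_\loc$, the components $\Om^n_0=\Om(i\p_xq^n,-\frac12|q^n|^2)$ converge in $\CB$. Apply Proposition \ref{key} with $G^n=H^n=0$. Then \eqref{sm} gives (SM). The regularity follows from $|\p_xR|\lesssim|q|$ and Proposition \ref{rules}.
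\end{proof}

\subsection*{\bfi{Higher dimensions}}

\begin{theorem}\label{main}
Let $q$ be a distributional solution of {\rm(GNLS)}, with potentials \eqref{pot}, such that
\begin{align*}
q&\in C([0,T],L^2)\cap L^6([0,T],L^3)&&\text{if }d=2,\\
q&\in C([0,T],L^2\cap L^d)&&\text{if }d\ge3 .
\end{align*}
Assume one of the following:
\begin{enumerate}
\item[(i)] the conditions \eqref{compat} hold in the sense of distributions;
\item[(ii)] $q$ is the limit in $C([0,T],L^2)$ of smooth solutions of {\rm(GNLS)} and \eqref{compat}.
\end{enumerate}
Then there are a weak solution $u\in L^\infty(\dot H^1)\cap C(L^2_\loc)$ of {\rm(SM)} and a frame $\{e,u\times e\}$ satisfying \eqref{coor}. The frame has $e\in C(L^2_\loc)$, with $e\in L^\infty(\dot H^1)$ if $d\ge3$ and $e\in L^\infty(\dot H^1_\loc)$ if $d=2$.

Any other such pair $(\tilde u,\tilde e)$ is a constant rotation of $(u,e)$. The two pairs coincide if, at time $0$, the functions $u-\tilde u$ and $e-\tilde e$ vanish at a common Lebesgue point.
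\end{theorem}

\subsection*{Remarks}
1) Case (ii) is Theorem 3.2 of \cite{NSVZ}. The smooth solutions serve only to verify (i), in the last paragraph of the proof.

2) Existence and uniqueness are settled in the first step. The bound $e\in L^\infty(\dot H^1_\loc)$ for $d=2$ is stated in \cite{NSVZ} without a separate argument. We prove it by Wente's inequality \cite{We}, in the manner of H\'elein's estimates for Coulomb frames \cite{He}.

\begin{proof}
\emph{1. Existence and uniqueness under} (i). Let $p=\max(3,d)$. The Hardy--Littlewood--Sobolev inequality and the boundedness of Riesz transforms on $L^{p/2}$ \cite{St} give
\[
\|a\|_p\lesssim\|q\|_d\|q\|_p,\qquad\|a_0\|_{p/2}\lesssim\|q\|_p^2 .
\]
Thus $q,a\in L^6_tL^p_x$ and $a_0\in L^3_tL^{p/2}_x$.

Mollify $q_k$ and $a_\alpha$ in $(0,T)\times\RR^d$ at scale $1/n$, set $q_0^n=i\p_kq^n_k-a^n_kq^n_k$, and form $\Om^n$. Then $\Om^n_k\to\Om_k$ in $L^2_\loc$ and $\Om^n_0\to\Om_0$ in $\CB$. The linear terms of (GNLS) and \eqref{compat} commute with mollification. A nonlinear term leaves an error, namely the product of the mollified factors minus the mollified product. Locally in time, quadratic errors tend to zero in $L^3_tL^{p/2}_x$. Cubic errors, among which we count that of $a_0q$, tend to zero in $L^2_tL^{p/3}_x$. So does a quadratic error multiplied by $q^n$ or $a^n$.

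Now $\tau^n_{k\ell}$ and $\kappa^n_{k\ell}$ are quadratic errors. Each of $S^n_\ell$ and $Z^n_\ell$ is a divergence of quadratic errors, plus cubic errors. By \eqref{curv} we get $F^n_{0\ell}=\p_kG^n_{k\ell}+H^n_\ell$ with $G^n\to0$ in $L^3_tL^{p/2}_x$ and $H^n\to0$ in $L^2_tL^{p/3}_x$. Since $p/2\ge\frac{2d}{d+1}$ and $p/3\ge1$, condition \eqref{small} holds.

Proposition \ref{key} gives $R=(u,e,f)$, unique up to a rotation $Q$, and \eqref{sm} gives (SM). The coefficients are integrable up to $t=0$ and $t=T$, so Proposition \ref{rules} gives $R\in C([0,T],L^2_\loc)$. Finally, in the Hilbert--Schmidt norm,
\[
|Q-\mathrm{Id}|=|QR-R|\lesssim|\tilde u-u|+|\tilde e-e| .
\]
Averaging at time $0$ over small balls about the Lebesgue point yields $Q=\mathrm{Id}$.

\smallskip
\emph{2. Regularity.} We have $|\nabla u|=|q|$ and $|\nabla e|,|\nabla f|\le|q|+|a|$. For $d\ge3$ the bound $\|a\|_2\lesssim\|q\|_d\|q\|_2$ finishes this step.

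For $d=2$ we have $a=K*\sigma$, where $\sigma=\la q_1,iq_2\ra$ and $K(x)=x^\perp/(2\pi|x|^2)$. Let $g,h\in W^{1,3}$ have compact support. Use polar coordinates about a point $y$, and let $\bar g(\rho)$ be the mean of $g$ on the circle of radius $\rho$. Wirtinger's inequality gives Wente's bound
\[
\Big|\int K(x-y)\cdot g\nabla h\,dx\Big|
=\frac1{2\pi}\Big|\iint(g-\bar g)\,\p_\theta h\,d\theta\,\frac{d\rho}\rho\Big|\le\|\nabla g\|_2\|\nabla h\|_2 .
\]
The family $\sigma(t)$ is compact in $L^1$. Cutting at a large height, we write $\sigma=\sigma'+\sigma''$ with $\|\sigma'\|_1\le\frac12$ and $\sigma''$ bounded in $L^1\cap L^\infty$, uniformly in $t$. Then $K*\sigma''$ is uniformly bounded.

Let $\psi$ be a cutoff. For almost every $t$ we have $e,f\in W^{1,3}_\loc$, and $A=\|\psi a(t)\|_2$ is finite. Since $e\cdot f=0$, we have $\psi^2a_k=(\psi f)\cdot\p_k(\psi e)$. Wente's bound therefore gives
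\[
A^2=\int\psi^2a\cdot(K*\sigma'+K*\sigma'')\,dx\le\tfrac12(A+C)^2+CA,
\]
with $C$ independent of $t$. Thus $a\in L^\infty(L^2_\loc)$, as required.

\smallskip
\emph{3.} (ii) \emph{implies} (i). For the smooth solutions, the quadratic expressions in $q^n$ converge in $C(L^1)$. Hence $a^n\to a$ in $C(L^1_\loc)$ and $a^n_0\to a_0$ in distributions, so $Z_\ell=0$. Their transports converge in $L^1_\loc$, as in the proof of Proposition \ref{key}, and satisfy $\p_{y_k}U^n=U^n\Om^n_k(y)$ exactly. In the limit, $\Om_k(y)=U^\top\p_{y_k}U$ with $\nabla_yU\in L^2_\loc$. Taking the curl in $y$ gives
\[
\p_k\Om_\ell-\p_\ell\Om_k=\p_kU^\top\p_\ell U-\p_\ell U^\top\p_kU=-[\Om_k,\Om_\ell].
\]
This says that $\tau_{k\ell}=0$ and $\kappa_{k\ell}=0$.
\end{proof}

\section{Maps into $\HH^2$}\label{hyperbolic}

Let $\eta=\operatorname{diag}(-1,1,1)$ and $(v,w)=v\cdot\eta w$. We use the model $\HH^2=\{(u,u)=-1,\ u_0>0\}$, with complex structure $Jv=\eta(u\times v)$ and norm $\|v\|^2=(v,v)$ on tangent vectors. In polar coordinates about $o=(1,0,0)$ we have $u_0=\cosh\chi$ and $u_1+iu_2=e^{i\theta}\sinh\chi$. The equation is
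\begin{equation}\label{smh}
\p_tu=\eta\,\p_k(u\times\p_ku).
\end{equation}

\subsection*{\bfi{Smooth solutions}}
The matrix $R=(u,e,Je)$ satisfies \eqref{pf} with the signs in the first row of $\Om$ reversed. This changes the sign of $\la q_\alpha,iq_\beta\ra$ and of $\Theta$ in Section \ref{frame}, and the frame system again says that $F_{\alpha\beta}=0$. Given a smooth solution, transport a prescribed frame at the origin along the rays of space-time. By \eqref{var} the result solves \eqref{pf}. It stays in the identity component of the Lorentz group, since $\eta\Om_\alpha$ is skew, and it is unique by the ODE along each ray. This proves \cite[Proposition 4.1]{NSVZ}.

\subsection*{\bfi{Weak solutions in two dimensions}}

\begin{theorem}\label{weak}
Let $u_*:\RR^2\to\HH^2$ satisfy $\|\nabla u_*\|\in L^2$ and $u_{*0}-1\in L^1$. Then \eqref{smh} has a global weak solution with $u(0)=u_*$ and
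\[
\|\nabla u\|\in L^\infty(L^2),\qquad u\in C(L^2_\loc),\qquad u_0-1\in C(L^1).
\]
\end{theorem}

\subsection*{Remark}
This is Theorem 4.1 of \cite{NSVZ}, where the approximations come from a global regularity theorem for a damped flow. Ours come from a finite system of ODEs, following \cite{SSB}. From \cite{NSVZ} we keep the conserved mass $\int(u_0-1)$ and the use of the Moser--Trudinger inequality. The latter states that $\int_{\RR^2}(e^{4\pi w^2}-1)\le C$ when $\|w\|_{H^1}\le1$ \cite{Ru}. It implies
\begin{equation}\label{mt}
\|\sinh(pw)\|_{L^2(\RR^2)}\le C(p,L)\qquad\text{whenever }\|w\|_{H^1}\le L .
\end{equation}

\begin{proof}
\emph{1. The lattice flow.} Let $\delta_k$ and $\delta_k^-$ be the forward and backward difference quotients on $h\mathbb Z^2$. Fix $u=o$ at the sites with $|x|>1/h$. At the remaining sites solve
\begin{equation}\label{lat}
\p_tu=\eta(u\times\delta_k^-\delta_ku)=\eta\,\delta_k^-(u\times\delta_ku).
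\end{equation}
At every site $(\p_tu,u)=0$ and $(\p_tu,\delta_k^-\delta_ku)=0$. So $u$ stays in $\HH^2$, and $E_h=h^2\sum(\delta_ku,\delta_ku)$ is conserved. The zeroth component of \eqref{lat} holds at the fixed sites too, because $(o\times v)_0=0$. Hence $m_h=h^2\sum(u_0-1)$ is conserved. This bounds $u$, so the solution is global.

To choose the data, note that $\chi e^{i\theta}\in H^1$ for the map $u_*$. Truncating $\chi$ from above increases neither the energy nor the mass. A bounded $H^1$ function has uniformly bounded $C_c^\infty$ approximations in $H^1$, and along these both quantities converge. Sampling the approximations on fine enough lattices gives a sequence $h\to0$ with $E_h+m_h\le C$ and $u^h(0)\to u_*$ locally in measure. Here and below lattice functions are extended as constants on lattice squares.

\smallskip
\emph{2. Bounds.} Let $hg_k(x)$ be the hyperbolic distance from $u^h(x)$ to its forward neighbor in direction $k$. For some unit tangent vector $\nu$ at $u^h(x)$,
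\begin{equation}\label{chord}
h\,\delta_ku^h=(\cosh hg_k-1)\,u^h+(\sinh hg_k)\,\nu .
\end{equation}
The Lorentz square of this vector is $2\cosh hg_k-2\ge h^2g_k^2$. Hence $\|g_k\|_2\le C$, and in particular $hg_k\le C$.

We also have $|\delta_k\chi^h|\le g_k$ and $\|\chi^h\|_2^2\le2m_h$. So the bilinear interpolant of $\chi^h$ is bounded in $H^1$ and differs from $\chi^h$ by at most a constant. Since $|u^h|,|\nu|\le\sqrt2\cosh\chi^h$, it follows from \eqref{mt} that $u^h$ is bounded in $L^p_\loc$ for every $p<\infty$. By \eqref{chord}, $|\delta_ku^h|\lesssim g_k\cosh\chi^h$ is bounded in $L^{3/2}_\loc$. All these bounds are uniform in $t$.

\smallskip
\emph{3. The limit.} The functions $u^h(t)$ are bounded in $BV_\loc$, so they lie in a compact subset of $L^1_\loc$. By \eqref{lat}, their pairings with a test function are uniformly Lipschitz in $t$. By Arzel\`a--Ascoli and the $L^p$ bounds, a subsequence converges to an $\HH^2$-valued map $u$ in $C(L^p_\loc)$, locally in time, for every $p<\infty$. For each $t$, moreover, $\delta_ku^h\rightharpoonup\p_ku$ in $L^{3/2}_\loc$. Thus \eqref{lat} passes to the limit \eqref{smh}, and $u(0)=u_*$.

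Let $\xi_1,\xi_2$ be a smooth orthonormal frame on $\HH^2$. By \eqref{chord}, $|(\delta_ku^h,\xi_j(u^h))|\lesssim g_k$ is bounded in $L^2$. Since $|\xi_j(u)|\le\sqrt2u_0$, we have $\xi_j(u^h)\to\xi_j(u)$ in $L^3_\loc$. So these products converge in distributions to $(\p_ku,\xi_j(u))$, and $\|\nabla u\|\in L^\infty(L^2)$.

Fatou's lemma gives $u_0-1\in L^\infty(L^1)$, and hence $\chi\in L^\infty(H^1)$. The flux of $u_0$ in \eqref{smh} has size $\sinh^2\chi\,|\nabla\theta|\le\sinh\chi\,\|\nabla u\|$, which lies in $L^\infty(L^1)$ by \eqref{mt}. Testing with expanding cutoffs shows that $\int(u_0-1)$ is constant. As $u_0-1$ is nonnegative and belongs to $C(L^1_\loc)$, it belongs to $C(L^1)$.
\end{proof}

\section{Epilogue}\label{epilogue}

The construction of the map in Theorem \ref{main} is local, and it uses \eqref{pot} only through $\p_ka_k=0$ and the integrability of the potentials. Proposition \ref{key} holds for $SO(N)$ with the same proof, a constant reflection taking the place of the sign change. The last section of \cite{NSVZ} sketches an extension to compact Hermitian symmetric targets, in which the equivalence is conditional on the existence of global smooth Coulomb frames. We have not treated that extension here.

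\end{document}
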